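\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{On the flatness of K\"ahler manifolds with minimal or mean convex horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete manifold without conjugate points is called {\sl asymptotically harmonic} if all its horospheres have the same constant mean curvature. It is an open problem whether such a manifold must be flat when this constant is zero; the answer is known in dimension at most three. We solve the problem for closed K\"ahler manifolds of every dimension, and for K\"ahler manifolds of finite volume with scalar curvature bounded below. More generally, a K\"ahler manifold of finite volume without conjugate points is flat if its fundamental group is amenable and its horospheres are mean convex. The same proof excludes all the other special holonomy groups. It does not treat the holonomy group $SO(n)$, where the problem remains open.
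\end{abstract}

\section{Introduction}

Manifolds are assumed to be connected and of dimension at least two, metrics are of class $C^\infty$, and $\Delta=\dv\nabla$.

\medskip
{\bf 1.1 Minimal and mean convex horospheres.} Let $M$ be a complete Riemannian manifold without conjugate points, $X$ its universal cover and $\Gamma=\pi_1(M)$ the deck group. Every geodesic of $X$ is minimizing. A unit vector $v$ tangent to $X$ determines a geodesic $c_v$ and the {\sl Busemann function}
\begin{equation}\label{bus}
b_v(x)=\lim_{t\to+\infty}\bigl(d(x,c_v(t))-t\bigr),
\end{equation}
whose level sets are the horospheres. We say that $M$ has {\sl minimal horospheres} if $\Delta b_v=0$ for all $v$, and {\sl mean convex horospheres} if $\Delta b_v\ge 0$ for all $v$. Both conditions are understood in the sense of distributions.

\begin{ex}\label{exnpc}
{\rm If the sectional curvature is nonpositive, the functions $b_v$ are convex, so the horospheres are mean convex. If they are also minimal, then all $b_v$ have zero Hessian and $M$ is flat.} $\Box$
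\end{ex}

\begin{ex}
{\rm $M$ is {\sl asymptotically harmonic} if $\Delta b_v\equiv h$ for a constant $h\ge0$ independent of $v$. The horospheres are then mean convex, but nothing is assumed about the signs of their principal curvatures. Flat spaces have $h=0$. The rank one symmetric spaces of noncompact type and the Damek--Ricci spaces have $h>0$.} $\Box$
\end{ex}

{\bf 1.2 Two flatness problems.} The first problem is whether {\it a manifold with minimal horospheres is flat}. This is the case $h=0$ of the asymptotic version of the Lichnerowicz conjecture, see \cite{KNP}. Ranjan and Shah \cite{RS} proved it for harmonic manifolds. Kim, Nagy and Park \cite{KNP} proved it in dimension three, by a local study of the Riccati equation. The Einstein case is stated in \cite{KPS}. Flatness in all dimensions is asserted in the preprint \cite{Sh}, but the later paper \cite{KNP} regards the problem as open already in dimension three; we make no use of \cite{KPS} or \cite{Sh}. For closed manifolds, the asymptotically harmonic metrics of negative curvature are locally symmetric by \cite{FL}, \cite{BFL} and \cite{BCG}. A.~Zimmer \cite{ZA} obtained the classification under other hypotheses, among them nonpositive curvature and hyperbolicity of $\Gamma$.

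If a closed manifold has minimal horospheres, then $\Gamma$ has subexponential growth and so is amenable. This leads to the second problem: whether {\it a closed manifold without conjugate points and with amenable fundamental group is flat}. For tori this is the theorem of Hopf \cite{Ho} and Burago--Ivanov \cite{BI}, and for groups of polynomial growth see Lebedeva \cite{Le}. In nonpositive curvature the answer is positive, see \cite{Av}, \cite{ZR}, \cite{BS}, \cite{AB}. There one averages the Busemann functions against an invariant measure and concludes by convexity, as in Example \ref{exnpc}. With mean convexity alone, averaging controls only the trace of the Hessian.

\medskip
{\bf 1.3 Description of main results.} We show that on a K\"ahler manifold the trace is enough. For the first problem we obtain that {\it a closed K\"ahler manifold without conjugate points whose horospheres are minimal is flat} (Theorem \ref{thmin}). There is no restriction on the dimension, the curvature or the fundamental group. Compactness may be replaced by finite volume together with a lower bound for the scalar curvature.

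For the second problem we obtain that {\it a complete K\"ahler manifold of finite volume without conjugate points, with mean convex horospheres and amenable fundamental group, is flat} (Theorem \ref{thconv}). Here no curvature bound is needed. If the K\"ahler hypothesis is dropped from either statement, the conclusion is that {\it every non-flat de Rham factor of $X$ has the full special orthogonal group as its holonomy group}.

In section 2 we show that a pluriharmonic function with unit gradient on a complete K\"ahler manifold has zero Hessian. The reason is that it generates entire curves in a bounded domain of the complex Lagrange Grassmannian. In section 3 we find such a function among the limits of Busemann functions and prove the two theorems.

We do not solve either problem in full. Our method does not apply to generic holonomy (see Example \ref{exsol}), nor to spaces $X$ without a quotient of finite volume, and in the second problem we cannot remove mean convexity.

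\section{Entire curves and distance functions}

{\bf 2.1 Entire curves in the Lagrange Grassmannian.} Let $(\Sigma,\omega)$ be a finite-dimensional real symplectic space. A complex structure $J$ on $\Sigma$ is {\sl compatible} with $\omega$ if $\omega(\cdot,J\cdot)$ is an inner product. Such a structure is determined by its eigenspace
$$
\ker(J+i)=\{a+iJa:\ a\in\Sigma\},
$$
which is a Lagrangian subspace of $\Sigma\otimes\C$.

\begin{proposition}\label{entire}
Let $J_z$, $z=s+it\in\C$, be a smooth family of complex structures compatible with $\omega$, such that
\begin{equation}\label{CR}
\partial_tJ_z=J_z\,\partial_sJ_z .
\end{equation}
Then $J_z$ does not depend on $z$.
\end{proposition}

{\bf Proof.} Put $\Lambda(z)=\ker(J_z+i)$ and consider the Hermitian form $Q(w)=i\,\omega(w,\bar w)$ on $\Sigma\otimes\C$. Since $Q(a+iJ_za)=2\omega(a,J_za)$, this form is positive definite on $\Lambda(z)$ and negative definite on $\overline{\Lambda(0)}$. Hence
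\begin{equation}\label{transv}
\Lambda(z)\cap\overline{\Lambda(0)}=0,
\end{equation}
and $\Lambda(z)$ is the graph of a linear map $S_z:\Lambda(0)\to\overline{\Lambda(0)}$ which depends smoothly on $z$. The spaces $\Lambda(0)$ and $\overline{\Lambda(0)}$ are $Q$-orthogonal, because $\Lambda(0)$ is Lagrangian. Therefore
$$
0\le -Q(S_zw)\le Q(w),\qquad w\in\Lambda(0),
$$
so $S_z$ is bounded on $\C$.Let $\bar\partial=\partial_s+i\partial_t$. As $\partial_sJ_z$ anticommutes with $J_z$, relation (\ref{CR}) gives
$$
\bar\partial J_z=(1+iJ_z)\,\partial_sJ_z=(\partial_sJ_z)(1-iJ_z).
$$
This operator vanishes on $\Lambda(z)$. Applying $\bar\partial$ to the identity $(J_z+i)(w+S_zw)=0$, we find that $\bar\partial S_zw\in\Lambda(z)$. By (\ref{transv}), $\bar\partial S_zw=0$. Thus $S_z$ is a bounded entire function, and it is constant by Liouville's theorem. $\Box$

\medskip
{\bf 2.2 Pluriharmonic functions with unit gradient.} For a smooth function $u$ we write
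$$
\xi=\nabla u,\qquad U=\nabla\xi .
$$
The operator $U$ is symmetric, and $U\xi=0$ if $|\xi|\equiv1$. On a K\"ahler manifold $(Y,g,J)$ we put $\omega=g(J\cdot,\cdot)$. Then
\begin{equation}\label{Lomega}
(\Lie_\xi\omega)(a,b)=g\bigl((JU+UJ)a,b\bigr),
\end{equation}
where $\Lie$ is the Lie derivative. So $u$ is pluriharmonic exactly when $\Lie_\xi\omega=0$. The geometric form of Proposition \ref{entire} is the following

\begin{theorem}\label{thpluri}
Let $Y$ be a complete K\"ahler manifold and $u$ a smooth function on $Y$ such that $|\xi|\equiv1$ and $\Lie_\xi\omega=0$. Then $\xi$ is parallel.
\end{theorem}

{\bf Proof.} Put $\eta=J\xi$, so that $\nabla\eta=JU$. By (\ref{Lomega}) we have $UJ=-JU$, whence
$$
[\xi,\eta]=JU\xi-UJ\xi=2JU\xi=0 .
$$
Both fields have unit length, so they are complete. Their flows define an action $\Phi_z=e^{s\xi}\circ e^{t\eta}$, $z=s+it$, of the group $\C$ on $Y$. Since $\iota_\eta\omega=-du$, we have $\Lie_\eta\omega=0$. Thus every $\Phi_z$ preserves $\omega$.

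For any vector field $W$ one has $\Lie_WJ=J\circ\nabla W-\nabla W\circ J$. In particular,
\begin{equation}\label{LJ}
\Lie_\xi J=2JU,\qquad \Lie_\eta J=J(JU-UJ)=J\,\Lie_\xi J .
\end{equation}
Fix $y\in Y$ and let $J_z=(\Phi_z^*J)_y$. These are complex structures on $T_yY$ compatible with $\omega_y$. By (\ref{LJ}),
$$
\partial_tJ_z=\bigl(\Phi_z^*(J\,\Lie_\xi J)\bigr)_y=J_z\,\partial_sJ_z .
$$
By Proposition \ref{entire} the family is constant. Hence $2(JU)_y=\partial_sJ_z|_{z=0}=0$. $\Box$

\begin{remark}
{\rm This use of Liouville's theorem is a variant of the vanishing of the twist of a complex foliation along parabolic leaves, which goes back to Burns \cite{Bu}. For harmonic $1$-forms of constant length on closed K\"ahler manifolds see Nagy \cite{Na}. In our application $du$ need not descend to $M$, whose first Betti number might a priori be zero.} $\Box$
\end{remark}

{\bf 2.3 Distance functions.} We need a compact $\Gamma$-invariant space that contains the Busemann functions. Let $X$ be the universal cover of a complete manifold $M$ with deck group $\Gamma$, and fix $o\in X$.

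\begin{defi}
A $1$-Lipschitz function $u$ on $X$ is called a distance function if for every $x\in X$ there is a unit speed geodesic $c:\R\to X$ such that
\begin{equation}\label{calib}
c(0)=x,\qquad u(c(t))=u(x)+t\quad\text{for all }t\in\R .
\end{equation}
\end{defi}

A smooth distance function has unit gradient. Let $\D$ be the set of distance functions vanishing at $o$, with the topology of locally uniform convergence. Property (\ref{calib}) passes to limits, because the unit sphere of $T_xX$ is compact. So $\D$ is a compact metrizable space. The group $\Gamma$ acts on it by the homeomorphisms
$$
\gamma\cdot u=u\circ\gamma^{-1}-u(\gamma^{-1}o).
$$

\begin{lemma}\label{horo}
Suppose that $M$ has no conjugate points.
\begin{itemize}
\item[a)] If $d(o,p_k)\to\infty$, every limit of the functions $d(\cdot,p_k)-d(o,p_k)$ belongs to $\D$. In particular, $b_v\in\D$ for all unit vectors $v\in T_oX$.
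\item[b)] If $M$ has minimal horospheres, every $u\in\D$ is harmonic.
\end{itemize}
\end{lemma}

{\bf Proof.} {\bf a)} Fix $x$, and let $c_k$ be the unit speed geodesic which comes from $p_k$ and passes through $c_k(0)=x$. It is minimizing, so $d(c_k(t),p_k)=d(x,p_k)+t$ for $t\ge-d(x,p_k)$. A subsequence of $c_k$ converges to a geodesic satisfying (\ref{calib}).

{\bf b)} Let $c$ be as in (\ref{calib}) with $x=o$, and put $v=-\dot c(0)$. Since $u$ is $1$-Lipschitz,
$$
t-d(y,c(t))\le u(y)\le d(y,c(-t))-t
$$
for all $y$ and $t$. Hence $-b_{-v}\le u\le b_v$. The function $b_v+b_{-v}$ is harmonic and nonnegative, and it vanishes at $o$. By the maximum principle it is zero, so $u=b_v$. $\Box$

\section{Invariant measures and flatness}

In subsections 3.1--3.3, $M$ is a complete manifold of finite volume, and $X$, $\Gamma$, $\D$ are as in subsection 2.3. By completeness there are smooth compactly supported functions $\kappa_j:M\to[0,1]$ such that $|\nabla\kappa_j|\le1/j$ and $\kappa_j=1$ on the ball of radius $j$ about a fixed point.

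\medskip
{\bf 3.1 Invariant measures and parallel forms.} We start with a standard fact, cf.~\cite{Ya}.

\begin{lemma}\label{stokes}
A Lipschitz subharmonic function $f$ on $X$ with $\Gamma$-invariant differential is harmonic.
\end{lemma}

{\bf Proof.} The field $\nabla f$ descends to a bounded field $W$ on $M$, whose divergence is a nonnegative measure $\mu$. We have
$$
\int_M\kappa_j\,d\mu=-\int_M\langle\nabla\kappa_j,W\rangle\le\frac1j\,\|W\|_\infty\vol M .
$$
Letting $j\to\infty$ we get $\mu=0$. $\Box$

\medskip
The next lemma is the scalar case of the Bochner formula of Siu \cite{Si}, in the form given by Corlette \cite{Co} for arbitrary parallel forms. For its use with cut-off functions see \cite{Li} and \cite{Gr}.

Choose an orthonormal basis $\Omega_1,\dots,\Omega_N$ of the space of parallel forms of positive degree on $X$, consisting of forms of pure degree. To a harmonic function $u$ with $|\xi|\equiv1$ we associate a function $e_u$ and a vector field $Z_u$ by
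\begin{equation}\label{eZ}
e_u=\sum_{k=1}^N|\Lie_\xi\Omega_k|^2,\qquad
\langle Z_u,w\rangle=\sum_{k=1}^N\bigl\langle w^\flat\wedge\iota_\xi\Omega_k,\ \Lie_\xi\Omega_k\bigr\rangle .
\end{equation}
They do not depend on the choice of the basis. Consequently
\begin{equation}\label{equiv}
e_{\gamma\cdot u}=e_u\circ\gamma^{-1},\qquad Z_{\gamma\cdot u}=\gamma_*Z_u,\qquad\gamma\in\Gamma .
\end{equation}

\begin{lemma}\label{siu}
One has $\dv Z_u=e_u$ and $|Z_u|^2\le Ne_u$.
\end{lemma}

{\bf Proof.} Let $\Omega$ be a parallel $p$-form, and put $\beta=\iota_\xi\Omega$ and $\alpha=d\beta=\Lie_\xi\Omega$. Since $\nabla\Omega=0$, we have $\alpha=U\cdot\Omega$, where
\begin{equation}\label{deriv}
(U\cdot\Omega)(w_1,\dots,w_p)=\sum_{l=1}^p\Omega(w_1,\dots,Uw_l,\dots,w_p).
\end{equation}
At a given point take an orthonormal coframe $\theta^1,\dots,\theta^n$ which diagonalizes $U$, with eigenvalues $\lambda_1,\dots,\lambda_n$. The operator (\ref{deriv}) multiplies the monomial $\theta^I$ by $\sum_{l\in I}\lambda_l$. As $\sum_l\lambda_l=\Delta u=0$, it anticommutes with the Hodge star. The form $*\Omega$ is also parallel, so
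$$
*\alpha=-U\cdot(*\Omega)=-d\,\iota_\xi(*\Omega).
$$
Thus $d^*\alpha=0$. The divergence of the vector field dual to $w\mapsto\langle w^\flat\wedge\beta,\alpha\rangle$ equals
$$
\langle d\beta,\alpha\rangle-\langle\beta,d^*\alpha\rangle=|\alpha|^2 .
$$
Summing over the basis we get the identity. The inequality follows from $|\iota_\xi\Omega_k|\le1$ and the Cauchy--Schwarz inequality. $\Box$

\begin{theorem}\label{thmeas}
Let $\nu$ be a $\Gamma$-invariant Borel probability measure on $\D$ whose support consists of subharmonic functions. Then every $u\in\supp\nu$ is harmonic, and $\Lie_{\nabla u}\Omega=0$ for every parallel form $\Omega$ on $X$.
\end{theorem}

{\bf Proof.} The function $f(x)=\int u(x)\,d\nu(u)$ is $1$-Lipschitz and subharmonic. By the invariance of $\nu$, the difference $f\circ\gamma-f$ is constant for each $\gamma\in\Gamma$. So $f$ is harmonic by Lemma \ref{stokes}. For any test function $\psi\ge0$, the function $u\mapsto\int_Xu\,\Delta\psi$ is continuous and nonnegative on $\supp\nu$, and its mean value is $\int_Xf\,\Delta\psi=0$. Therefore it vanishes on $\supp\nu$. This shows that all $u\in\supp\nu$ are harmonic.

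In particular, these functions are smooth and have unit gradient. By the interior elliptic estimates, the topology of $\supp\nu$ coincides with the $C^\infty_{\rm loc}$ topology. Hence
$$
e=\int e_u\,d\nu(u),\qquad Z=\int Z_u\,d\nu(u)
$$
are smooth and can be differentiated under the integral sign. By (\ref{equiv}) they descend to $M$, and by Lemma \ref{siu} they satisfy $\dv Z=e$ and $|Z|^2\le Ne$. It follows that
$$
\int_M\kappa_j^2e=-2\int_M\kappa_j\langle\nabla\kappa_j,Z\rangle
\le\frac2j\,(N\vol M)^{1/2}\Bigl(\int_M\kappa_j^2e\Bigr)^{1/2}.
$$
So $\int_M\kappa_j^2e\le4Nj^{-2}\vol M$ for all $j$, and $e\equiv0$. Since $e_u(x)$ is nonnegative and continuous in $u$, we obtain $e_u\equiv0$ for every $u\in\supp\nu$. $\Box$

\medskip
{\bf 3.2 Mean convex horospheres.} We use three classical facts about holonomy. For the first two see \cite[Chapter 10]{Be}, and for the third see \cite[Lemma 9.1]{Sa}.

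\begin{itemize}
\item[(H1)] (de Rham) $X=\R^k\times X_1\times\dots\times X_m$, where the $X_l$ are complete, simply connected, irreducible and non-flat. Isometries of $X$ permute the distributions tangent to $X_1,\dots,X_m$. If $X$ is K\"ahler, so is every $X_l$.
\item[(H2)] (Berger, Simons) If the holonomy group of $X_l$ is not $SO(\dim X_l)$, then $X_l$ is symmetric, or K\"ahler, or Ricci-flat, or has holonomy group $Sp(q)Sp(1)$ with $q\ge2$.
\item[(H3)] In the last case $X_l$ carries a parallel $4$-form whose stabilizer in $GL(4q,\R)$ is $Sp(q)Sp(1)\subset SO(4q)$.
\end{itemize}

\begin{theorem}\label{thconv}
Let $M$ be a complete manifold of finite volume without conjugate points, with mean convex horospheres and amenable fundamental group. Then each factor $X_l$ in {\rm (H1)} is non-K\"ahler and has holonomy group $SO(\dim X_l)$. In particular, if $M$ is K\"ahler, then $M$ is flat.
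\end{theorem}

{\bf Proof.} Suppose that $X_1$, say, belongs to one of the four classes listed in (H2). Take a unit vector $v\in T_oX$ tangent to $X_1$. By (\ref{bus}), $b_v$ is the pull-back to $X$ of a Busemann function of $X_1$. Let $\mathcal K$ be the closure of the orbit $\Gamma\cdot b_v$ in $\D$. All functions in $\mathcal K$ are subharmonic. By (H1), each of them depends on only one de Rham factor, and this factor is isometric to $X_1$.

Since $\Gamma$ is amenable, the compact space $\mathcal K$ carries an invariant probability measure $\nu$. Choose $u\in\supp\nu$ and regard it as a function on the corresponding factor $Y\cong X_1$. Parallel forms on $Y$ pull back to parallel forms on $X$. So, by Theorem \ref{thmeas},
\begin{equation}\label{good}
|\xi|=1,\qquad \Delta u=0,\qquad \Lie_\xi\Omega=0\ \text{ for every parallel form $\Omega$ on $Y$.}
\end{equation}
We claim that $U=0$ in each of the four cases.

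{\bf a)} If $Y$ is K\"ahler, take $\Omega=\omega$ in (\ref{good}) and apply Theorem \ref{thpluri}.

{\bf b)} If $Y$ is Ricci-flat, Bochner's formula gives
$$
0=\tfrac12\Delta|\xi|^2=|U|^2+\Ric(\xi,\xi)=|U|^2 .
$$

{\bf c)} If $Y$ has holonomy group $Sp(q)Sp(1)$, take for $\Omega$ the form in (H3). By (\ref{deriv}) and (\ref{good}), at every point $U$ belongs to the Lie algebra of the stabilizer of $\Omega$. Thus $U$ is both symmetric and skew-symmetric.

{\bf d)} If $Y$ is symmetric, it is of noncompact type, because it has no conjugate points. Then $b_v$ is convex, and so are all functions in $\mathcal K$. Hence $U\ge0$, while $\operatorname{tr}U=0$.

So $\xi$ is a parallel unit field on $Y$. This is impossible, since $Y$ is irreducible and non-flat. The first assertion now follows from (H2), and the second from (H1). $\Box$

\medskip
{\bf 3.3 Minimal horospheres.} In this case amenability need not be assumed. For closed manifolds the next proposition is known; it follows, for instance, from the entropy formula of Ledrappier and Wang \cite{LW}. We prove it in finite volume by the same means, namely Patterson's construction.

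\begin{proposition}\label{amen}
Let $M$ be a complete manifold of finite volume without conjugate points, with minimal horospheres and scalar curvature bounded below. Then $\Gamma$ is amenable.
\end{proposition}

{\bf Proof.} Bochner's formula for $b_v$ at the base point of $v$ gives $\Ric(v,v)=-|\nabla^2b_v|^2\le0$. Therefore the lower bound for the scalar curvature is also a lower bound for the Ricci curvature. Small balls about the points of the orbit $\Gamma o$ are disjoint, so by Bishop's inequality the exponent of convergence $\delta$ of the series $\sum_\gamma e^{-s\,d(o,\gamma o)}$ is finite. Suppose that $\delta>0$.

By \cite[Lemma 3.1]{Pa} there is a continuous nondecreasing function $a:[0,\infty)\to(0,\infty)$ with the following two properties. First, $a(r+t)/a(r)\to1$ as $r\to\infty$, for each $t$. Second, the series
$$
\varphi_s(x)=\sum_{\gamma\in\Gamma}a\bigl(d(x,\gamma o)\bigr)e^{-s\,d(x,\gamma o)}
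$$
converges for $s>\delta$, while $\varphi_s(o)\to\infty$ as $s\downarrow\delta$. Each function $\varphi_s$ is $\Gamma$-invariant.

On the compact space of $1$-Lipschitz functions vanishing at $o$, consider the probability measure $\nu_s$ which gives the function $d(\cdot,\gamma o)-d(o,\gamma o)$ the weight
$$
a\bigl(d(o,\gamma o)\bigr)e^{-s\,d(o,\gamma o)}/\varphi_s(o).
$$
Let $\nu$ be a weak limit of $\nu_s$ along a sequence $s\downarrow\delta$. The total weight of any finite subset of $\Gamma$ tends to zero. So, by Lemma \ref{horo}, $\nu$ is supported in $\D$, which consists of harmonic functions with unit gradient. For fixed $x$, the ratio $a(d(x,\gamma o))/a(d(o,\gamma o))$ tends to $1$ as $d(o,\gamma o)\to\infty$. Hence, along our sequence,
$$
\frac{\varphi_s(x)}{\varphi_s(o)}\longrightarrow\varphi(x)=\int_\D e^{-\delta u(x)}\,d\nu(u).
$$
The function $\varphi$ is smooth, positive and $\Gamma$-invariant, and it satisfies
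$$
\Delta\varphi=\delta^2\varphi,\qquad|\nabla\varphi|\le\delta\varphi .
$$
Then $f=\log(1+\varphi)$ is Lipschitz and $\Gamma$-invariant, and
$$
\Delta f=\frac{\delta^2\varphi}{1+\varphi}-\frac{|\nabla\varphi|^2}{(1+\varphi)^2}\ge\frac{\delta^2\varphi}{(1+\varphi)^2}>0 .
$$
This contradicts Lemma \ref{stokes}. So $\delta=0$.

On a finitely generated subgroup of $\Gamma$, the distance $d(o,\gamma o)$ is at most a constant times the word length of $\gamma$. Thus every such subgroup has subexponential growth and is amenable. Therefore $\Gamma$ is amenable. $\Box$

\medskip
Combining Proposition \ref{amen} with Theorem \ref{thconv} we obtain our main result.

\begin{theorem}\label{thmin}
Let $M$ be a complete manifold without conjugate points and with minimal horospheres. Suppose that $M$ is closed or, more generally, that it has finite volume and scalar curvature bounded below. If $M$ is K\"ahler, then $M$ is flat. In general, every non-flat irreducible de Rham factor $Y$ of the universal cover of $M$ is non-K\"ahler and has holonomy group $SO(\dim Y)$.
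\end{theorem}

\begin{remark}
{\rm The de Rham factors of $X$ inherit minimal horospheres. In view of \cite{KNP}, the universal cover of a closed non-flat manifold with minimal horospheres would therefore be a product of a Euclidean space and factors of dimension at least four with generic holonomy.} $\Box$
\end{remark}

{\bf 3.4 Examples.} We finish with three examples which show the role of the hypotheses.

\begin{ex}
{\sl (Product of two hyperbolic planes)} {\rm Let $b_1$ and $b_2$ be Busemann functions of the two factors of $\mathbb H^2\times\mathbb H^2$. Then $(b_1-b_2)/\sqrt2$ is a harmonic distance function with nonzero Hessian, on a K\"ahler manifold which has compact quotients. So pluriharmonicity cannot be weakened to harmonicity in Theorem \ref{thpluri}, and the invariant measure is needed in both steps of the proof of Theorem \ref{thmeas}.} $\Box$
\end{ex}

\begin{ex}
{\sl (Complex hyperbolic plane)} {\rm Along a geodesic $c$, the Hessian of a harmonic Busemann function is a trace-free symmetric solution of the Riccati equation
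\begin{equation}\label{ricc}
U'+U^2+R(\cdot,\dot c)\dot c=0 .
\end{equation}
The proof in \cite{KNP} needs only a continuous family of such solutions. In dimension four this is not enough, even for closed K\"ahler manifolds. On $\C\mathbb H^2$ with curvature in $[-4,-1]$, let $U(v)$ be equal to $2$ on the line $\R Jv$ and to $-1$ on the plane $\{v,Jv\}^\perp$. This operator is trace-free, depends smoothly on the unit vector $v$, is parallel along geodesics and satisfies (\ref{ricc}). It descends to the compact K\"ahler quotients.} $\Box$
\end{ex}

\begin{ex}\label{exsol}
{\sl (The group Sol)} {\rm For the metric $dz^2+e^{2z}dx^2+e^{-2z}dy^2$ on $\R^3$, the coordinate $z$ is a harmonic distance function with nonzero Hessian. Its differential descends to compact quotients with solvable fundamental group. So for generic holonomy the conclusion of Theorem \ref{thmeas} cannot be improved to $U=0$. This metric has conjugate points, and it is not a counterexample to the problems of subsection 1.2.} $\Box$
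\end{ex}

\begin{thebibliography}{99}

\bibitem{AB} S. Adams, W. Ballmann, {\it Amenable isometry groups of Hadamard spaces}, Math. Ann. {\bf 312} (1998), 183--195.

\bibitem{Av} A. Avez, {\it Vari\'et\'es riemanniennes sans points focaux}, C. R. Acad. Sci. Paris S\'er. A {\bf 270} (1970), 188--191.

\bibitem{BFL} Y. Benoist, P. Foulon, F. Labourie, {\it Flots d'Anosov \`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. {\bf 5} (1992), 33--74.

\bibitem{Be} A. L. Besse, {\it Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{BCG} G. Besson, G. Courtois, S. Gallot, {\it Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. {\bf 5} (1995), 731--799.

\bibitem{BI} D. Burago, S. Ivanov, {\it Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. {\bf 4} (1994), 259--269.

\bibitem{BS} M. Burger, V. Schroeder, {\it Amenable groups and stabilizers of measures on the boundary of a Hadamard manifold}, Math. Ann. {\bf 276} (1987), 505--514.

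\bibitem{Bu} D. Burns, {\it Curvatures of Monge--Amp\`ere foliations and parabolic manifolds}, Ann. of Math. {\bf 115} (1982), 349--373.

\bibitem{Co} K. Corlette, {\it Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. {\bf 135} (1992), 165--182.

\bibitem{FL} P. Foulon, F. Labourie, {\it Sur les vari\'et\'es compactes asymptotiquement harmoniques}, Invent. Math. {\bf 109} (1992), 97--111.

\bibitem{Gr} M. Gromov, {\it K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. {\bf 33} (1991), 263--292.

\bibitem{Ho} E. Hopf, {\it Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. USA {\bf 34} (1948), 47--51.

\bibitem{KNP} J. Kim, P.-A. Nagy, J. H. Park, {\it Higher order obstructions to Riccati-type equations}, arXiv:2407.16915.

\bibitem{KPS} J. Kim, J. H. Park, H. M. Shah, {\it Asymptotically harmonic manifolds of dimension 3 with minimal horospheres}, arXiv:2309.02226.

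\bibitem{Le} N. Lebedeva, {\it On spaces of polynomial growth with no conjugate points}, St. Petersburg Math. J. {\bf 16} (2005), 341--348.

\bibitem{LW} F. Ledrappier, X. Wang, {\it An integral formula for the volume entropy with applications to rigidity}, J. Differential Geom. {\bf 85} (2010), 461--477.

\bibitem{Li} P. Li, {\it On the structure of complete K\"ahler manifolds with nonnegative curvature near infinity}, Invent. Math. {\bf 99} (1990), 579--600.

\bibitem{Na} P.-A. Nagy, {\it On length and product of harmonic forms in K\"ahler geometry}, Math. Z. {\bf 254} (2006), 199--218.

\bibitem{Pa} S. J. Patterson, {\it The limit set of a Fuchsian group}, Acta Math. {\bf 136} (1976), 241--273.

\bibitem{RS} A. Ranjan, H. Shah, {\it Harmonic manifolds with minimal horospheres}, J. Geom. Anal. {\bf 12} (2002), 683--694.

\bibitem{Sa} S. Salamon, {\it Riemannian Geometry and Holonomy Groups}, Pitman Res. Notes Math. 201, Longman, Harlow, 1989.

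\bibitem{Sh} H. Shah, {\it Geometry of asymptotically harmonic manifolds with minimal horospheres}, arXiv:1703.00341.

\bibitem{Si} Y.-T. Siu, {\it The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. {\bf 112} (1980), 73--111.

\bibitem{Ya} S.-T. Yau, {\it Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. {\bf 25} (1976), 659--670.

\bibitem{ZA} A. M. Zimmer, {\it Compact asymptotically harmonic manifolds}, J. Mod. Dyn. {\bf 6} (2012), 377--403.

\bibitem{ZR} R. J. Zimmer, {\it Curvature of leaves in amenable foliations}, Amer. J. Math. {\bf 105} (1983), 1011--1022.

\end{thebibliography}

\end{document}
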